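\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumitem, hyperref, times}
\usepackage[margin=1in]{geometry}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\wh{\widehat}
\DeclareMathOperator\Ber{Ber}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Inf{Inf}
\DeclareMathOperator\Stab{Stab}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Reliable computation with noisy gates and signal decay in layered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study reliable computation in von Neumann's model of noisy circuits. Each gate computes an arbitrary Boolean function of at most $k$ bits, and its output is flipped with probability $\epsilon$. Evans and Schulman showed in 1999 that reliable computation requires $k(1-2\epsilon)^2\ge 1$. For formulas the threshold is known to be $k(1-2\epsilon)^2=\pi/2+o(1)$ as $k\to\infty$. For circuits, even layered ones, it has been open whether the constant $1$ can be improved.

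  In this paper we show that it can be improved for layered circuits, with no restriction on the gates, the width or the fan-out. If $k$ is large and $k(1-2\epsilon)^2\le 1.06$, then every layered circuit forgets its deep inputs exponentially fast, and reliable computation is impossible. In the same range, every cellular automaton with $k$ binary inputs per cell and symmetric noise is ergodic.

  We also find the correct constant at high noise. As $k\to\infty$ and then $k(1-2\epsilon)^2\to 0$, the optimal decay factor per layer is $(2/\pi+o(1))\,k(1-2\epsilon)^2$, which is attained by trees of majority gates. The exact threshold, and the case of circuits that are not layered, remain open.
\end{abstract}

\section{Introduction} \label{sec:intro}
\subsection{Noisy circuits} \label{sec:intro:circuits}
How much noise can the gates of a circuit tolerate? The question goes back to \cite{vN56}, who introduced the following model. A circuit of fan-in $k$ is a directed acyclic graph of inputs and gates, with one gate designated as the output. Every gate $v$ has at most $k$ arguments, each of which is an input or the output of another gate. It applies an arbitrary Boolean function to them and obtains a value $Y_v\in\{\pm1\}$. Its output is
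\begin{align} \label{eqn:noise}
  X_v=\xi_vY_v,
\end{align}
where the $\xi_v\in\{\pm1\}$ are independent and $\bP[\xi_v=-1]=\epsilon\in(0,\frac12)$. All gates that read $v$ receive the same bit $X_v$. Inputs are noiseless and fan-out is unrestricted. We write
\begin{align}
  \theta=1-2\epsilon=\bE\xi_v.
\end{align}

We say a circuit is \emph{layered} if its gates can be assigned levels $0,1,2,\ldots$, with the output at level $0$, so that a gate at level $\ell$ reads only inputs and gates at level $\ell+1$. Thus the gates work synchronously, and a computed bit can be stored only by passing it through further gates. Every formula (a circuit in which each gate is read at most once) is layered.

We say \emph{reliable computation is possible} in a class of circuits if there is $\delta>0$ such that every Boolean function is computed by a circuit in the class with error probability at most $\frac12-\delta$ on every input. There is no constraint on size or depth.

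For formulas the problem is well understood. \cite{Pip88} gave the first upper bound on the tolerable noise. The exact threshold was found by \cite{HW91} for $k=3$, by \cite{ES03} for all odd $k$, and by \cite{EP98,Ung08} for $k=2$. As $k\to\infty$ it is located at $k\theta^2=\pi/2+o(1)$.

Much less is known for circuits, because the arguments of a gate are no longer independent. \cite{Fed89} extended the bound of \cite{Pip88} to circuits. \cite{ES99} improved it, proving that reliable computation is impossible when $k\theta^2<1$. We call this the Evans-Schulman (ES) bound. It has the right order in $k$, but leaves a gap between the constants $1$ and $\pi/2$. \cite{Ung08} conjectured that circuits and formulas have the same threshold for $k=2$; see \cite{SWH20} for a summary of known bounds and for asymmetric noise. To our knowledge the constant $1$ has not been improved, even for layered circuits.

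Our main contribution is such an improvement.
\begin{theorem}[ES is not asymptotically tight, layered circuits] \label{thm:circuits}
  There exists $k_0$ such that for all $k\ge k_0$, if $k\theta^2\le 1.06$, then reliable computation by layered circuits of fan-in $k$ is impossible.
\end{theorem}

Table~\ref{tab:thresholds} shows what is now known for large $k$. Theorem~\ref{thm:circuits} does not close the gap to $\pi/2$, and its proof uses layering in an essential way. We discuss both points in Section~\ref{sec:discuss}.

\begin{table}[ht]
  \centering
  \begin{tabular}{|c|c|c|} \hline
    & impossible for $k\theta^2$ below & possible for $k\theta^2$ above\\ \hline
    formulas & $\pi/2-o(1)$ & $\pi/2+o(1)$\\
    layered circuits & $1.06$ & $\pi/2+o(1)$\\
    all circuits & $1$ & $\pi/2+o(1)$\\ \hline
  \end{tabular}
  \caption{Reliable computation as $k\to\infty$. The first row and the last column are from \cite{ES03}. The entry $1$ is from \cite{ES99}, and was also the previous bound for layered circuits. The entry $1.06$ is Theorem~\ref{thm:circuits}.}
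  \label{tab:thresholds}
\end{table}

\subsection{Signal decay in layered networks} \label{sec:intro:decay}
Theorem~\ref{thm:circuits} follows from a statement about loss of information. A \emph{layered network} of depth $d$ and fan-in $k$ consists of disjoint finite sets $V_0,\ldots,V_d$ and, for every $\ell<d$ and $w\in V_\ell$, a set $A_w\subseteq V_{\ell+1}$ with $|A_w|\le k$ and a function $f_w:\{\pm1\}^{A_w}\to\{\pm1\}$. Given a boundary condition $Y_{V_d}\in\{\pm1\}^{V_d}$, the remaining values are generated by Eq.~\eqref{eqn:noise} and
\begin{align}
  Y_w=f_w(X_{A_w}).
\end{align}
Let $\Delta$ be the largest total variation distance between the laws of $Y_{V_0}$ under two boundary conditions. The signal decay theorem of \cite{ES99} gives $\Delta^2=O(|V_0|(k\theta^2)^d)$. We show that decay continues past $k\theta^2=1$.

\begin{theorem}[Signal decay beyond ES] \label{thm:decay}
  There exist absolute constants $k_0$, $C$ and $\lambda<1$ such that for $k\ge k_0$ and $k\theta^2\le1.06$, every layered network of depth $d$ and fan-in $k$ satisfies $\Delta^2\le C^{|V_0|}\lambda^d$.
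\end{theorem}

A \emph{noisy cellular automaton} of fan-in $k$ is a Markov chain on $\{\pm1\}^V$, with $V$ countable. At each step every cell applies its own Boolean function to the current states of at most $k$ prescribed cells, and the results are flipped independently with probability $\epsilon$.
\begin{corollary}[Ergodicity] \label{coro:ergodic}
  For $k\ge k_0$ and $k\theta^2\le1.06$, every noisy cellular automaton of fan-in $k$ has a unique stationary distribution. From any initial state, the law of any finite set of cells converges exponentially fast.
\end{corollary}

At high noise our method identifies the best constant in the signal decay theorem.
\begin{theorem}[Asymptotic decay rate] \label{thm:rate}
  Fix $c\in(0,\frac18]$ and let $\theta^2=c/k$.
  \begin{enumerate}[label=(\roman*)]
    \item \label{item:rate-upper} (Upper bound) Let $\lambda=\left(\frac2\pi+\frac65c^{2/3}\right)c$. There exists $C=C(c)$ such that for all large enough $k$, every layered network of depth $d$ and fan-in $k$ satisfies $\Delta^2\le C^{|V_0|}\lambda^d$.
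    \item \label{item:rate-lower} (Lower bound) Let $0<\lambda<\frac2\pi c$. For all large enough odd $k$, the $k$-ary tree of majority gates of depth $d$ satisfies $\Delta^2\ge\frac14\lambda^d$.
  \end{enumerate}
\end{theorem}
Part~\ref{item:rate-lower} is the classical computation for majority gates, and is included for comparison.

The upper bounds are two instances of one proposition. Let $\Phi$ be the standard normal distribution function. For standard normal variables $N_1,N_2$ that are jointly Gaussian with correlation $\rho$, define
\begin{align}
  D_\rho(h)=\bP[N_1\le h<N_2].
\end{align}
\begin{definition} \label{defn:admissible}
  Let $c>0$. A pair $(q,\rho)\in(0,1)^2$ is \emph{$c$-admissible} if for all $h,h'\in\bR$ with $|h-h'|\le\sqrt c$,
  \begin{align} \label{eqn:admissible}
    (1-q)\left(\Phi(h)(1-\Phi(h))+(\Phi(h)-\Phi(h'))^2\right)\le D_\rho(h).
  \end{align}
\end{definition}
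\begin{proposition}[General decay bound] \label{prop:general}
  Let $(q,\rho)$ be $c$-admissible and let $cq/\rho<\lambda<1$. There exist $\theta_0>0$ and $C$ such that if $\theta\le\theta_0$ and $k\theta^2\le c$, then every layered network of depth $d$ and fan-in $k$ satisfies $\Delta^2\le C^{|V_0|}\lambda^d$.
\end{proposition}

We now outline the proof. The ES bound has a percolation interpretation (\cite{ES99,PW17}), which we phrase as follows. Replace the noisy bit $X_v$ by a real number that equals $Y_v/\theta$ with probability $\theta^2$, and $0$ otherwise. This preserves the first two moments of every multilinear polynomial, and it requires knowing $Y_v$ only with probability $\theta^2$. Doing this level by level gives an unbiased estimator of the mean output with bounded second moment. The gates it examines are dominated by a branching process of mean $k\theta^2$, and if that process dies out, the estimator does not see the boundary.

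We construct an estimator that examines fewer gates. With probability $1-q$, a gate is replaced by a constant and its arguments are not examined. With probability $q$, its arguments are examined at the higher rate $\theta^2/\rho$, and the result is reweighted to remove the bias. The mean number of examined arguments becomes $k\theta^2q/\rho$. Skipping the gate increases the variance, while the higher rate decreases it. For a Boolean function with small influences, the Majority Is Stablest theorem of \cite{MOO10} shows that the decrease is at least of order $\sqrt{1-\rho}$. The extra cost is only of order $1-\rho$, so we can afford $q<\rho$. Eq.~\eqref{eqn:admissible} is the exact form of this trade.

There are two difficulties. The first is that an argument may be shared by several of the gates under examination, which then see the same noise. We condition on the shared arguments and apply the construction only to the others. The shared arguments are examined afterwards at rate $\frac54\theta^2$. Since each of them is charged to at least two gates, the cost per gate is at most $\frac58\theta^2$, and $\frac58<\frac2\pi$.

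The second difficulty is that, after this conditioning, a gate may depend on a single argument whose position is selected by the shared bits. No saving is then possible in $L^2$ (Section~\ref{sec:discuss:methods}). However, such an argument affects the estimator only through very rare and very large values, and these are negligible in $L^p$ for $p<2$. We therefore work in $L^p$ with $p$ slightly below $2$. This costs a factor $1+\delta$ for each examined gate, which is absorbed by an exponential moment of the branching process.

\subsection{Organization} \label{sec:intro:org}
In Section~\ref{sec:decay} we prove Prop.~\ref{prop:general}, treating first one gate, then one layer, and then the whole network. In Section~\ref{sec:admissible} we construct admissible pairs.

Section~\ref{sec:decay-app} contains the deferred proofs of the lemmas in Section~\ref{sec:decay}. In Section~\ref{sec:remain} we deduce Theorems~\ref{thm:circuits}, \ref{thm:decay} and~\ref{thm:rate} and Corollary~\ref{coro:ergodic}. Section~\ref{sec:discuss} discusses related methods and open problems.

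\section{Signal decay in layered networks} \label{sec:decay}

\subsection{Preliminaries} \label{sec:decay:prelim}
We identify a function $f:\{\pm1\}^n\to\bR$ with its multilinear extension to $\bR^n$. In particular $f(0)$ is its mean under the uniform distribution. For a random variable $W$ we write $\|W\|_p=(\bE|W|^p)^{1/p}$.

Fix $y\in\{\pm1\}^n$. The \emph{noisy copy} of $y$ is the random vector $X\in\{\pm1\}^n$ with independent coordinates and $\bE X_i=\theta y_i$. For $1\le r\le\theta^{-2}$, the \emph{$r$-sample} of $y$ is the random vector $Z$ given by
\begin{align}
  Z_i=\frac{B_iy_i}{r\theta},\qquad B_i\sim\Ber(r\theta^2)\text{ independent}.
\end{align}
We say coordinate $i$ is \emph{open} if $B_i=1$. Given $(B_i)$, the vector $Z$ depends only on the open coordinates of $y$. We have
\begin{align} \label{eqn:moments}
  \bE Z_i=\theta y_i,\qquad \Var Z_i=\frac1r-\theta^2,\qquad \Var X_i=1-\theta^2.
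\end{align}
By multilinearity, every $f$ satisfies
\begin{align} \label{eqn:unbiased}
  \bE f(Z)=f(\theta y)=\bE f(X).
\end{align}
We need the following variant of the hypercontractive inequality of \cite{Bon70}.
\begin{lemma}[Hypercontractivity] \label{lem:hyper}
  Let $1<p\le2$ and $r(p-1)(1-\theta^2)^2\ge1$. Let $X$ be the noisy copy and $Z$ the $r$-sample of $y$. Then $\|f(Z)\|_2\le\|f(X)\|_p$ for every $f:\{\pm1\}^n\to\bR$.
\end{lemma}
The proof is in Section~\ref{sec:decay-app:prelim}.

For the rest of this section and in Section~\ref{sec:decay-app}, we fix $c$ and a $c$-admissible pair $(q,\rho)$. All constants may depend on them. Taking $h=h'=0$ in Eq.~\eqref{eqn:admissible} and using $D_\rho(0)=\frac{\arccos\rho}{2\pi}$ gives $q\ge\frac2\pi\arcsin\rho$. Therefore
\begin{align} \label{eqn:five-eighths}
  \frac q\rho\ge\frac2\pi>\frac58.
\end{align}

\subsection{One gate} \label{sec:decay:gate}
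Let $f:\{\pm1\}^n\to\bR$, let $Z$ be the $\frac1\rho$-sample of $y$, and let $S\sim\Ber(q)$ be independent of $Z$. We define the \emph{gate estimator}
\begin{align} \label{eqn:estimator}
  \wh f=f(0)+\frac Sq\left(f(Z)-f(0)\right).
\end{align}
By Eq.~\eqref{eqn:unbiased}, $\bE\wh f=\bE f(X)$. If $S=0$, then $\wh f$ does not depend on $y$.

\begin{proposition}[One gate] \label{prop:gate}
  For every $\delta>0$ there exists $p_*\in[1.9,2)$ such that for every $p\in[p_*,2)$ there exists $\theta_0>0$ with the following property. If $\theta\le\theta_0$ and $n\theta^2\le c$, then for every $f:\{\pm1\}^n\to\{\pm1\}$, $y\in\{\pm1\}^n$ and $\alpha,\beta\in\bR$,
  \begin{align} \label{eqn:gate}
    \|\alpha+\beta\wh f\|_p\le(1+\delta)\|\alpha+\beta f(X)\|_p.
  \end{align}
\end{proposition}

The map $f\mapsto\wh f$ commutes with affine changes of the range of $f$. So it suffices to prove Eq.~\eqref{eqn:gate} when
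\begin{align} \label{eqn:normalization}
  f:\{\pm1\}^n\to\{0,1\},\qquad n\theta^2\le c,\qquad \nu:=\bE f(X)\le\frac12.
\end{align}
We treat small and large $\nu$ separately. Define
\begin{align}
  p_1=2-\frac{1-\rho}{10},\qquad p_2=\frac{p_1+2}2.
\end{align}
Then $1.9<p_1<p_2<2$ and $p_1-1>\rho$. The next two lemmas assume Eq.~\eqref{eqn:normalization} and hold uniformly in $n,f,y,\alpha,\beta$.

\begin{lemma}[Nearly constant gates] \label{lem:constant}
  For every $\delta>0$ there exist $\nu_0\in(0,\frac12)$ and $\theta_0>0$ such that Eq.~\eqref{eqn:gate} holds whenever $\nu\le\nu_0$, $\theta\le\theta_0$ and $p\in[p_2,2]$.
\end{lemma}
\begin{lemma}[Balanced gates] \label{lem:balanced}
  For every $\delta>0$, $\nu_0>0$ and $p\in(1,2)$ there exists $\theta_0>0$ such that whenever $\nu\ge\nu_0$ and $\theta\le\theta_0$,
  \begin{align}
    \|\alpha+\beta\wh f\|_p\le(1+\delta)\|\alpha+\beta f(X)\|_2.
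  \end{align}
\end{lemma}
The proofs are in Sections~\ref{sec:decay-app:constant} and~\ref{sec:decay-app:balanced}.

\begin{proof}[Proof of Prop.~\ref{prop:gate}]
  Take $\nu_0$ from Lemma~\ref{lem:constant}, which settles the case $\nu\le\nu_0$. Suppose $\nu\ge\nu_0$. Each value of $W=\alpha+\beta f(X)$ has probability at least $\nu_0$, so $\|W\|_\infty\le\nu_0^{-1/p}\|W\|_p$. Together with $\|W\|_2^2\le\|W\|_p^p\|W\|_\infty^{2-p}$, this gives
  \begin{align}
    \|W\|_2\le\nu_0^{1/2-1/p}\|W\|_p.
  \end{align}
  Choose $p_*\in[p_2,2)$ such that $\nu_0^{1/2-1/p_*}\le\sqrt{1+\delta}$. For $p\in[p_*,2)$, apply Lemma~\ref{lem:balanced} with $\sqrt{1+\delta}$ in place of $1+\delta$.
\end{proof}

\subsection{One layer} \label{sec:decay:layer}
We now replace a function of some gates in one layer by a random function of some gates in the next layer. For $s\ge1$, define
\begin{align}
  \gamma(s)=1-q+q\,e^{(s-1)c/\rho}.
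\end{align}

\begin{proposition}[One layer] \label{prop:layer}
  Let $\delta>0$ and $p\in[p_*,2)$, with $p_*$ as in Prop.~\ref{prop:gate}. Suppose that $\theta$ is small enough in terms of $\delta$ and $p$, and that $k\theta^2\le c$. Consider a layered network of fan-in $k$, and let $\ell<d$, $O\subseteq V_\ell$ and $G:\{\pm1\}^O\to\bR$. Then there is a random pair $(O',G')$, with $O'\subseteq V_{\ell+1}$ and $G':\{\pm1\}^{O'}\to\bR$, such that for every $y\in\{\pm1\}^{V_{\ell+1}}$ and $s\ge1$,
  \begin{align}
    \bE G'(y_{O'})&=\bE\left[G(Y_O)\mid Y_{V_{\ell+1}}=y\right], \label{eqn:layer-mean}\\
    \bE|G'(y_{O'})|^p&\le(1+\delta)^{p|O|}\,\bE\left[|G(Y_O)|^p\mid Y_{V_{\ell+1}}=y\right], \label{eqn:layer-norm}\\
    \bE s^{|O'|}&\le\gamma(s)^{|O|}. \label{eqn:layer-size}
  \end{align}
\end{proposition}
\begin{proof}
  Let $U$ be the set of $v\in V_{\ell+1}$ that belong to $A_w$ for at least two gates $w\in O$. For $w\in O$, let $P_w=A_w\setminus U$. The sets $U$ and $(P_w)_{w\in O}$ are pairwise disjoint. For $x\in\{\pm1\}^U$, let $f_{w,x}:\{\pm1\}^{P_w}\to\{\pm1\}$ be obtained from $f_w$ by fixing its arguments in $U$ according to $x$.

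  \paragraph{Construction}
  Independently, take $S_w\sim\Ber(q)$ and a $\frac1\rho$-sample of $y_{P_w}$ for each $w\in O$, and a $\frac54$-sample $Z_U$ of $y_U$. The underlying Bernoulli variables are the same for all $y$. Let $\wh f_{w,x}$ be the gate estimator of $f_{w,x}$ built from $S_w$ and the sample of $y_{P_w}$, using the same randomness for all $x$. Define a random function on $\{\pm1\}^U$ by
  \begin{align}
    H(x)=G\big((\wh f_{w,x})_{w\in O}\big).
  \end{align}
  Extend $H$ multilinearly and set $G'=H(Z_U)$. Let $O'$ consist of the open coordinates in $U$, together with the open coordinates in those $P_w$ for which $S_w=1$. Given the Bernoulli variables, $G'$ is a function of $y_{O'}$.

  \paragraph{Proof of Eq.~\eqref{eqn:layer-mean} and Eq.~\eqref{eqn:layer-norm}}
  Fix $y$, and let $X$ be a noisy copy of $y$ that is independent of the construction. Fix $x\in\{\pm1\}^U$ and write $F_w=f_{w,x}(X_{P_w})$. The variables $F_w$ and $\wh f_{w,x}$, $w\in O$, are mutually independent, and $\bE\wh f_{w,x}=\bE F_w$. Because $G$ is multilinear,
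  \begin{align} \label{eqn:H-mean}
    \bE H(x)=\bE G\big((F_w)_{w\in O}\big).
  \end{align}
  Next, replace the arguments $\wh f_{w,x}$ of $G$ by $F_w$, one at a time. Conditioned on the other arguments, $G$ is an affine function of the argument being replaced. Since $|P_w|\theta^2\le c$, Prop.~\ref{prop:gate} applies at every step, and
  \begin{align} \label{eqn:H-norm}
    \bE|H(x)|^p\le(1+\delta)^{p|O|}\,\bE\big|G\big((F_w)_{w\in O}\big)\big|^p.
  \end{align}
  The vector $(F_w)_{w\in O}$ has the law of $Y_O$ given $Y_{V_{\ell+1}}=y$ and $X_U=x$.

  Since $p\ge1.9$, we have $\frac54(p-1)(1-\theta^2)^2\ge1$ for small $\theta$. Condition on the function $H$, which is independent of $Z_U$ and $X_U$. By Eq.~\eqref{eqn:unbiased}, Lemma~\ref{lem:hyper} and $\|\cdot\|_p\le\|\cdot\|_2$,
  \begin{align}
    \bE H(Z_U)=\bE H(X_U),\qquad \bE|H(Z_U)|^p\le\bE|H(X_U)|^p.
  \end{align}
  Averaging Eq.~\eqref{eqn:H-mean} and Eq.~\eqref{eqn:H-norm} over $x=X_U$ proves both claims.

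  \paragraph{Proof of Eq.~\eqref{eqn:layer-size}}
  Let $t=(s-1)\theta^2/\rho$ and $u_w=|A_w\cap U|$. By the definition of $U$ and Eq.~\eqref{eqn:five-eighths},
  \begin{align}
    \frac54|U|\le\frac58\sum_{w\in O}u_w\le\frac q\rho\sum_{w\in O}u_w.
  \end{align}
  A variable $B\sim\Ber(b)$ satisfies $\bE s^B\le e^{(s-1)b}$. Therefore
  \begin{align}
    \bE s^{|O'|}\le e^{\frac54(s-1)\theta^2|U|}\prod_{w\in O}\left(1-q+qe^{t|P_w|}\right)
    \le\prod_{w\in O}e^{qtu_w}\left(1-q+qe^{t|P_w|}\right).
  \end{align}
  The function $z\mapsto\log(1-q+qe^z)$ has derivative at least $q$ on $[0,\infty)$. So the factor indexed by $w$ is at most $1-q+qe^{t(|P_w|+u_w)}$. This is at most $\gamma(s)$, because $|P_w|+u_w\le k$.
\end{proof}

\subsection{Finishing the proof} \label{sec:decay:main}
\begin{proof}[Proof of Prop.~\ref{prop:general}]
  We choose the parameters in the following order. Fix $\kappa\in(cq/\rho,\lambda)$. Since $\gamma(1)=1$ and $\gamma'(1)=cq/\rho$, there are $s\in(1,2]$ and $\delta>0$ such that, with $K=(1+\delta)^3$,
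  \begin{align} \label{eqn:choice}
    K\gamma(s)\le1-\kappa+\kappa s.
  \end{align}
  Choose $p\in[p_*,2)$ so that $p'=\frac p{p-1}$ satisfies $\kappa^{2/p'}\le\lambda$. Note that $2<p'<3$. Finally, choose $\theta_0$ so that Prop.~\ref{prop:layer} applies. By Eq.~\eqref{eqn:choice} and convexity, for every integer $n\ge0$,
  \begin{align} \label{eqn:contract}
    K^n\left(\gamma(s)^n-1\right)\le(K\gamma(s))^n-1\le\kappa(s^n-1).
  \end{align}

  Fix two boundary conditions, with expectations $\bE_+$ and $\bE_-$. For $O\subseteq V_\ell$ and $G:\{\pm1\}^O\to\bR$, define
  \begin{align}
    R(G)=\bE_+G(Y_O)-\bE_-G(Y_O),\qquad N(G)=\left(\bE_+|G(Y_O)|^p+\bE_-|G(Y_O)|^p\right)^{1/p}.
  \end{align}
  Let $C_0=\frac2{s-1}$. We prove by downward induction on $\ell$ that for all such $O$ and $G$,
  \begin{align} \label{eqn:induction}
    |R(G)|\le N(G)\left(C_0\kappa^{d-\ell}\big(s^{|O|}-1\big)\right)^{1/p'}.
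  \end{align}

  Let $\ell=d$. If $O$ is empty, then $R(G)=0$. Otherwise $C_0(s^{|O|}-1)\ge2$, and $|R(G)|\le2^{1/p'}N(G)$ by H\"older's inequality.

  Let $\ell<d$, and take $(O',G')$ from Prop.~\ref{prop:layer}, independently of the network. The conditional law of $Y_O$ given $Y_{V_{\ell+1}}$ does not depend on the boundary condition. Averaging Eq.~\eqref{eqn:layer-mean} and Eq.~\eqref{eqn:layer-norm} over $Y_{V_{\ell+1}}$ therefore gives
  \begin{align}
    R(G)=\bE R(G'),\qquad \bE N(G')^p\le(1+\delta)^{p|O|}N(G)^p,
  \end{align}
  where $\bE$ is over $(O',G')$. By the induction hypothesis, H\"older's inequality and Eq.~\eqref{eqn:layer-size},
  \begin{align}
    |R(G)|&\le\left(\bE N(G')^p\right)^{1/p}\left(C_0\kappa^{d-\ell-1}\big(\bE s^{|O'|}-1\big)\right)^{1/p'}\\
    \nonumber&\le N(G)\left(C_0\kappa^{d-\ell-1}K^{|O|}\big(\gamma(s)^{|O|}-1\big)\right)^{1/p'}.
  \end{align}
  Now Eq.~\eqref{eqn:contract} gives Eq.~\eqref{eqn:induction}.

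  Finally, take $O=V_0$. The total variation distance is the maximum of $\frac12|R(G)|$ over functions with $|G|\le1$, and these have $N(G)\le2$. So
  \begin{align}
    \Delta^2\le\left(C_0\kappa^ds^{|V_0|}\right)^{2/p'}\le C_0s^{|V_0|}\lambda^d,
  \end{align}
  and we can take $C=C_0s$.
\end{proof}

\section{Admissible pairs} \label{sec:admissible}
\begin{lemma} \label{lem:admissible}
  The following hold.
  \begin{enumerate}[label=(\roman*)]
    \item \label{item:adm-large} For $c=1.06$, the pair $(q,\rho)=(\frac78,\cos0.38)$ is $c$-admissible, and $cq/\rho<1$.
    \item \label{item:adm-small} For $0<c\le\frac18$, there is a $c$-admissible pair with $q/\rho<\frac2\pi+\frac65c^{2/3}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\rho=\cos2\psi$ with $\psi\in(0,\frac\pi4)$. The derivative in $\rho$ of $\bP[N_1\le h,N_2\le h]$ is the joint density at $(h,h)$, namely $\frac{e^{-h^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}$. Since $D_1=0$, integrating gives the standard formula
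  \begin{align} \label{eqn:D-formula}
    D_\rho(h)=\frac1\pi\int_0^\psi\exp\left(-\frac{h^2}{2\cos^2t}\right)dt.
  \end{align}
  The integrand is non-increasing in $t$, and $\psi=\frac\pi4$ gives $D_0(h)=\Phi(h)(1-\Phi(h))$. Hence
  \begin{align} \label{eqn:D-variance}
    \Phi(h)(1-\Phi(h))\le\frac\pi{4\psi}D_\rho(h).
  \end{align}
  Applying Jensen's inequality to Eq.~\eqref{eqn:D-formula}, we also get
  \begin{align} \label{eqn:D-jensen}
    e^{-\tau h^2/2}\le\frac\pi\psi D_\rho(h),\qquad\text{where }\tau=\frac{\tan\psi}\psi.
  \end{align}

  \paragraph{Proof of \ref{item:adm-large}}
  Here $\psi=0.19$. Let $a=\sqrt c$ and $b=1-\frac c{12}$. By monotonicity of $\Phi$ we may assume $|h-h'|=a$. Let $m=\frac{h+h'}2$. Using $\frac{\sinh z}z\le e^{z^2/6}$,
  \begin{align}
    |\Phi(h)-\Phi(h')|=\frac{e^{-m^2/2}}{\sqrt{2\pi}}\int_{-a/2}^{a/2}e^{-mx-x^2/2}dx
    \le\frac{e^{-m^2/2}}{\sqrt{2\pi}}\cdot a\,e^{m^2a^2/24}=\frac a{\sqrt{2\pi}}e^{-bm^2/2}.
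  \end{align}
  We have $|h|\le|m|+\frac a2$, $\tau<1.013$ and $b>0.9116$. Maximizing a concave quadratic in $|m|$,
  \begin{align}
    \frac\tau2\left(|m|+\frac a2\right)^2-bm^2\le\frac{\tau c}8\cdot\frac b{b-\tau/2}<0.303.
  \end{align}
  Therefore
  \begin{align}
    (\Phi(h)-\Phi(h'))^2\le\frac{1.06}{2\pi}e^{0.303}e^{-\tau h^2/2}\le0.229\,e^{-\tau h^2/2}.
  \end{align}
  By Eq.~\eqref{eqn:D-variance} and Eq.~\eqref{eqn:D-jensen}, the left-hand side of Eq.~\eqref{eqn:admissible} is at most
  \begin{align}
    \frac18\cdot\frac\pi{0.19}\cdot(0.25+0.229)\,D_\rho(h)\le0.991\,D_\rho(h).
  \end{align}
  Finally, $cq=0.9275<0.9278=1-\frac{0.38^2}2\le\rho$.

  \paragraph{Proof of \ref{item:adm-small}}
  The $\chi^2$-divergence between two unit-variance normal laws whose means differ by $h-h'$ is $e^{(h-h')^2}-1$. By the Cauchy-Schwarz inequality,
  \begin{align}
    (\Phi(h)-\Phi(h'))^2\le(e^c-1)\Phi(h)(1-\Phi(h)).
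  \end{align}
  By Eq.~\eqref{eqn:D-variance}, a pair is thus $c$-admissible if $(1-q)e^c\le\frac{4\psi}\pi=1-\frac2\pi\arcsin\rho$. Take $\rho=c^{1/3}\le\frac12$ and define $q$ by equality. Then $q\le c+\frac2\pi\arcsin\rho$. Since $\arcsin\rho\le\rho+\rho^3/5$ on $[0,\frac12]$,
  \begin{align*}
    \frac q\rho\le\frac2\pi+\left(1+\frac2{5\pi}\right)c^{2/3}<\frac2\pi+\frac65c^{2/3}. \tag*{\qedhere}
  \end{align*}
\end{proof}

\appendix

\section{Estimates for one gate} \label{sec:decay-app}

\subsection{More preliminaries} \label{sec:decay-app:prelim}
Let $X$ be the noisy copy of $y\in\{\pm1\}^n$. Every $g:\{\pm1\}^n\to\bR$ has an expansion
\begin{align}
  g(x)=\sum_{T\subseteq\{1,\ldots,n\}}g_T\prod_{i\in T}\frac{x_i-\theta y_i}{\sqrt{1-\theta^2}}
\end{align}
in a basis that is orthonormal for the law of $X$. The noise stability and the low-degree influences of $g$ are
\begin{align}
  \Stab_\rho(g)=\sum_T\rho^{|T|}g_T^2,\qquad \Inf_i^{\le m}(g)=\sum_{T\ni i,\ |T|\le m}g_T^2.
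\end{align}
Let $Z$ be the $\frac1\rho$-sample of $y$. By Eq.~\eqref{eqn:moments},
\begin{align} \label{eqn:stab}
  \bE g(Z)^2=\sum_T\left(\frac{\rho-\theta^2}{1-\theta^2}\right)^{|T|}g_T^2\le\Stab_\rho(g)\le\bE g(X)^2.
\end{align}

We use the following theorem, which rests on the Gaussian inequality of \cite{Bor85}. It holds on all finite product spaces whose factors have atoms bounded below. In our case the atoms have mass at least $\frac14$.
\begin{theorem}[Majority Is Stablest, {\cite[Theorem 4.4]{MOO10}}] \label{thm:mis}
  For every $\rho\in(0,1)$ and $\sigma>0$ there exist $m$ and $\eta>0$ such that the following holds for all $n$, $y$ and $\theta\le\frac12$. If $g:\{\pm1\}^n\to[0,1]$ satisfies $\bE g(X)=\Phi(h)$ and $\Inf_i^{\le m}(g)\le\eta$ for all $i$, then
  \begin{align}
    \Stab_\rho(g)\le\bP[N_1\le h,N_2\le h]+\sigma=\Phi(h)-D_\rho(h)+\sigma.
  \end{align}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
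  We use the commutative case of the martingale convexity inequality of \cite{RX16}: for $1<p\le2$ and any real random variable $W\in L^p$,
  \begin{align} \label{eqn:convexity}
    \|W\|_p^2\ge(\bE W)^2+(p-1)\|W-\bE W\|_p^2.
  \end{align}
  Let $n=1$ and $f(x)=a+bx$. We have $\|X-\theta y\|_p\ge\|X-\theta y\|_1=1-\theta^2$. By Eq.~\eqref{eqn:convexity} and Eq.~\eqref{eqn:moments},
  \begin{align}
    \|f(X)\|_p^2\ge(a+b\theta y)^2+(p-1)(1-\theta^2)^2b^2\ge(a+b\theta y)^2+\frac{b^2}r\ge\|f(Z)\|_2^2.
  \end{align}
  For $n>1$, take $X$ and $Z$ independent and write $Z'=(Z_1,\ldots,Z_{n-1})$. Then
  \begin{align}
    \bE f(Z)^2\le\bE_{Z'}\left(\bE_{X_n}|f(Z',X_n)|^p\right)^{2/p}
    \le\left(\bE_{X_n}\left(\bE_{Z'}f(Z',X_n)^2\right)^{p/2}\right)^{2/p}\le\|f(X)\|_p^2.
  \end{align}
  The three steps use the case $n=1$, Minkowski's inequality, and induction on $n$.
\end{proof}

\subsection{Nearly constant gates} \label{sec:decay-app:constant}
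\begin{proof}[Proof of Lemma~\ref{lem:constant}]
  The density of the uniform distribution with respect to the law of $X$ is $L=\prod_i(1+\theta y_iX_i)^{-1}$. For $\theta^2\le\frac12$,
  \begin{align}
    \bE L^4=\left(\frac{1+3\theta^2}{(1-\theta^2)^3}\right)^n\le e^{9n\theta^2}\le e^{9c}.
  \end{align}
  By H\"older's inequality, $0\le f(0)=\bE[f(X)L]\le e^{9c/4}\nu^{3/4}\le e^{9c/4}\nu^{1/p_1}$.

  Since $p_1-1>\rho$, for small $\theta$ Lemma~\ref{lem:hyper} applies with $r=\frac1\rho$ and exponent $p_1$. It gives $\|f(Z)\|_2\le\nu^{1/p_1}$. Write $\wh f=(1-\frac Sq)f(0)+\frac Sqf(Z)$. Both $1-\frac Sq$ and $\frac Sq$ have $L^2$ norm at most $q^{-1/2}$. So, with $C_1=q^{-1/2}(e^{9c/4}+1)$,
  \begin{align}
    \|\wh f\|_p\le\|\wh f\|_2\le C_1\nu^{1/p_1}\le C_1\nu_0^{1/p_1-1/p_2}\nu^{1/p}.
  \end{align}

  Let $M=\|\alpha+\beta f(X)\|_p$. Since $f(X)=0$ with probability $1-\nu$, we have $|\alpha|\le\frac M{1-\nu_0}\le2M$. Hence $|\beta|\nu^{1/p}=\|\beta f(X)\|_p\le3M$. Therefore
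  \begin{align}
    \|\alpha+\beta\wh f\|_p\le|\alpha|+|\beta|\,\|\wh f\|_p\le\left(\frac1{1-\nu_0}+3C_1\nu_0^{1/p_1-1/p_2}\right)M.
  \end{align}
  The factor in parentheses tends to $1$ as $\nu_0\to0$.
\end{proof}

\subsection{Balanced gates} \label{sec:decay-app:balanced}
\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
  Fix $\sigma>0$, to be chosen at the end. In this proof $o(1)$ tends to $0$ as $\theta\to0$, with $\sigma,\nu_0,p$ fixed, uniformly in $n,f,y$. Write $\mu=f(0)$ and $\nu=\Phi(h)$. Since $\nu\in[\nu_0,\frac12]$, the number $h$ lies in a fixed compact interval.

  \paragraph{Comparing the two means}
  Adding dummy variables changes neither $f(X)$ nor $\wh f$, so assume $n=\lfloor c/\theta^2\rfloor$. The likelihood ratio between the law of $X$ and the uniform distribution is an increasing function of the statistic $n^{-1/2}\sum_iy_ix_i$. By the Berry-Esseen theorem, this statistic is within Kolmogorov distance $o(1)$ of $\mathcal N(\sqrt c,1)$ under the first law, and of $\mathcal N(0,1)$ under the second. By the Neyman-Pearson lemma, among $[0,1]$-valued functions with mean $\nu$ under the first law, the mean under the second law is minimized and maximized by randomized thresholds of this statistic. Therefore
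  \begin{align}
    \Phi(h-\sqrt c)-o(1)\le\mu\le\Phi(h+\sqrt c)+o(1).
  \end{align}
  Because $(q,\rho)$ is $c$-admissible, it follows that
  \begin{align} \label{eqn:use-admissible}
    (1-q)\left(\nu(1-\nu)+(\nu-\mu)^2\right)\le D_\rho(h)+o(1).
  \end{align}

  \paragraph{Removing the influential coordinates}
  Take $m$ and $\eta$ from Theorem~\ref{thm:mis}, and let $J=\{i:\Inf_i^{\le m}(f)>\eta\}$. The low-degree influences sum to at most $m$, so $|J|\le m/\eta$. Let $g$ be obtained from $f$ by averaging the coordinates in $J$ under the law of $X_J$. This deletes the terms of the expansion of $f$ that meet $J$. So $g$ takes values in $[0,1]$, $\bE g(X)=\nu$, and $\Inf_i^{\le m}(g)\le\eta$ for all $i$. Define
  \begin{align}
    W=\mu+\frac Sq(g(Z)-\mu).
  \end{align}
  The set $J$ and the function $g$ depend on $y$, but they are used only in the analysis.

  We claim that
  \begin{align} \label{eqn:close}
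    \|\wh f-W\|_p\le\frac1q\|(f-g)(Z)\|_p=o(1).
  \end{align}
  Let $E$ be the event that some coordinate in $J$ is open, so that $\bP[E]\le|J|\theta^2/\rho$. By Eq.~\eqref{eqn:stab}, $\|(f-g)(Z)\|_2\le1$. Since $p<2$, H\"older's inequality gives
  \begin{align}
    \|(f-g)(Z)\mathbf 1_E\|_p\le\bP[E]^{1/p-1/2}=o(1).
  \end{align}
  Outside $E$ we have $f(Z)=g_0(Z)$, where $g_0$ is obtained from $f$ by averaging the coordinates in $J$ under the uniform distribution. The law of $X_J$ is within total variation distance $|J|\theta$ of uniform, so $|g_0-g|\le|J|\theta$ on $\{\pm1\}^n$. By Eq.~\eqref{eqn:stab}, $\|(g_0-g)(Z)\|_2\le|J|\theta=o(1)$. This proves Eq.~\eqref{eqn:close}.

  \paragraph{The variance}
  We have $\bE W=\bE g(Z)=\nu$. By Eq.~\eqref{eqn:stab} and Theorem~\ref{thm:mis},
  \begin{align}
    \Var g(Z)\le\nu(1-\nu)-D_\rho(h)+\sigma.
  \end{align}
  Because $S$ is independent of $Z$,
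  \begin{align}
    q\Var W&=\Var g(Z)+(1-q)(\nu-\mu)^2\\
    \nonumber&\le q\nu(1-\nu)+(1-q)\left(\nu(1-\nu)+(\nu-\mu)^2\right)-D_\rho(h)+\sigma\\
    \nonumber&\le q\Var f(X)+\sigma+o(1),
  \end{align}
  where the last step is Eq.~\eqref{eqn:use-admissible}.

  Let $M=\|\alpha+\beta f(X)\|_2$. Then $M^2\ge\beta^2\nu(1-\nu)\ge\beta^2\nu_0/2$. Since $W$ and $f(X)$ have the same mean,
  \begin{align}
    \|\alpha+\beta W\|_2^2=M^2+\beta^2(\Var W-\Var f(X))\le\left(1+\frac{2\sigma}{q\nu_0}+o(1)\right)M^2.
  \end{align}
  By Eq.~\eqref{eqn:close}, $\|\alpha+\beta\wh f\|_p\le\|\alpha+\beta W\|_2+o(1)M$. Taking $\sigma=q\nu_0\delta/2$ and then $\theta_0$ small enough finishes the proof.
\end{proof}

\section{Proofs of remaining results} \label{sec:remain}

\subsection{Signal decay and reliable computation}
\begin{proof}[Proof of Theorem~\ref{thm:decay}]
  Apply Prop.~\ref{prop:general} with $c=1.06$, the pair from Lemma~\ref{lem:admissible}\ref{item:adm-large}, and any $\lambda\in(cq/\rho,1)$. Take $k_0\ge c/\theta_0^2$. Then $k\ge k_0$ and $k\theta^2\le c$ imply $\theta\le\theta_0$.
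\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
  Let $d\ge1$. Suppose that a layered circuit computes the parity of $n>dk^d$ bits with error probability at most $\frac12-\delta$. Delete the gates that have no path to the output. Then level $\ell$ contains at most $k^\ell$ gates, so the gates at levels $0,\ldots,d-1$ read at most $dk^d$ inputs. Choose an input that none of them reads, and fix all the others.

  Levels $0,\ldots,d$ now form a layered network with $|V_0|=1$. The vector $Y_{V_d}$ is determined by the chosen input and the noise at levels greater than $d$, so it is independent of the noise in this network. By Theorem~\ref{thm:decay} and convexity, flipping the chosen input changes the law of the output by at most $\sqrt{C\lambda^d}$ in total variation. It also flips the parity, so this change is at least $2\delta$. No fixed $\delta>0$ can satisfy $2\delta\le\sqrt{C\lambda^d}$ for all $d$.
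\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ergodic}]
  Fix a finite set $F$ of cells and a time $t\ge1$. Let $V_0$ be the updates of $F$ at time $t$, and let $V_{\ell+1}$ be the updates at time $t-\ell-1$ that are read by $V_\ell$. This is a layered network of depth $t-1$ whose boundary condition is determined by the initial state. By Theorem~\ref{thm:decay}, any two initial distributions lead to laws on $F$ at time $t$ that are within total variation distance $(C^{|F|}\lambda^{t-1})^{1/2}$. A stationary distribution exists because the chain is Feller on a compact space. Both claims follow.
\end{proof}

\subsection{Asymptotic decay rate}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
  \textbf{Upper bound.}
  We have $\lambda<1$. Apply Prop.~\ref{prop:general} with the pair from Lemma~\ref{lem:admissible}\ref{item:adm-small}.

  \textbf{Lower bound.}
  Let $M(x)$ be the mean of the majority of $k$ independent signs of mean $x$. Then $M(0)=0$ and
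  \begin{align}
    M'(x)=M'(0)(1-x^2)^{(k-1)/2},\qquad M'(0)=\frac k{2^{k-1}}\binom{k-1}{(k-1)/2}=(1+o(1))\sqrt{\frac{2k}\pi}.
  \end{align}
  Let $a=\theta M'(0)$. For large $k$ we have $\lambda\le a^2\le c$. By Bernoulli's inequality, for $m\in[0,1]$,
  \begin{align}
    am\left(1-\frac{cm^2}2\right)\le M(\theta m)\le am.
  \end{align}
  Under the all-plus boundary condition, the mean of $Y_v$ at level $d-j$ is $m_j$, where $m_0=1$ and $m_{j+1}=M(\theta m_j)$. Thus $m_j^2\le c^j$, and
  \begin{align}
    m_d\ge a^d\prod_{j\ge0}\left(1-\frac{c^{j+1}}2\right)\ge\frac{a^d}2.
  \end{align}
  Under the all-minus boundary condition the mean at the root is $-m_d$. So $\Delta\ge m_d$.
\end{proof}

\section{Discussions} \label{sec:discuss}

\subsection{Methods for signal decay} \label{sec:discuss:methods}
The sharp results for formulas follow the pair of marginals of a single wire under two inputs. This pair determines the next step only when the arguments of a gate are independent. \cite{MMP20} obtained a similar one-dimensional recursion for random layered networks with independent noise on each edge. In our setting many gates may compute the same function of the same noisy bits, and there is no such recursion.

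Bounds for arbitrary networks use contraction of an information measure. \cite{ES99} used mutual information, and \cite{PW17} developed the argument into a general comparison with percolation. \cite{LLMS26} treated larger alphabets using Doeblin curves. An unbiased estimator whose second moment is no larger gives a comparison of $\chi^2$-divergences, and such comparisons characterize the less noisy order (\cite{MP18}). Treating all the edges at a gate together is in the spirit of the multi-terminal data processing inequalities of \cite{GP23}.

A comparison in $L^2$ cannot replace Prop.~\ref{prop:gate}. Consider an estimator that reads $y$ on a random set $O$ whose law does not depend on $y$. Suppose that for $f(x)=x_i$ it is unbiased and has second moment at most $1$. Flipping $y_i$ changes its mean by $2\theta$, so the Cauchy-Schwarz inequality forces $\bP[i\in O]\ge\theta^2$. In Prop.~\ref{prop:layer} the same set must serve all restrictions $f_{w,x}$. For a multiplexer whose address bits are shared, these include every function $x_i$, and we are back at the ES bound. This is the reason for taking $p<2$.

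The sampling devices themselves are standard. Weighting by inverse probabilities goes back to \cite{HT52}, and Eq.~\eqref{eqn:estimator} is a randomized truncation of the kind used in Monte Carlo methods (see \cite{RG15}). Combining a Gaussian approximation at large degree with a separate estimate near the degenerate case, as in Lemmas~\ref{lem:constant} and~\ref{lem:balanced}, is familiar from reconstruction on trees (\cite{Sly11}).

\subsection{Further directions}
\paragraph{The exact constant}
We expect the threshold for layered circuits to be $\pi/2+o(1)$, and Theorem~\ref{thm:rate} is some evidence for this. The constant $1.06$ is not optimized, but Prop.~\ref{prop:general} cannot reach $1.09$. Indeed, for $c\ge1.09$, taking $h=\sqrt{1.09}$ and $h'=0$ in Eq.~\eqref{eqn:admissible} gives $q\ge1-0.37\arccos\rho>\rho/1.09$. The loss comes from allowing the values feeding a gate to be arbitrarily correlated. A sharp proof may have to use the fact that strongly correlated gates have overlapping pasts.

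\paragraph{Circuits that are not layered}
Prop.~\ref{prop:layer} uses that, given the next layer, the noise on an unshared argument is independent of everything else under examination. In a general circuit, that argument may also feed another examined gate through a long path. We do not know whether Theorem~\ref{thm:circuits} holds for general circuits with any constant greater than $1$.

\paragraph{Small fan-in}
The value of $k_0$ comes from Theorem~\ref{thm:mis} and is very large. It would be interesting to obtain a comparable improvement for moderate $k$.

\end{document}
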